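\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bL}{{\mathbb L}}
\newcommand{\bM}{{\mathbb M}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\hh}{\widehat{h}}
\def\Lie{\operatorname{Lie}}
\def\Hom{\operatorname{Hom}}

\numberwithin{equation}{section}

\begin{document}

\title[Heights on almost all twists of prime power order]{Superlogarithmic height estimates for almost all curves $y^{2}=x^{3}+ax$ and other twists of prime power order}
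\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that, for any $C>0$ and almost all integers $a$, every nontorsion rational
point on $y^{2}=x^{3}+ax$ has canonical height greater than $C\log|a|$. The same
holds for the twists of any abelian variety by a group of roots of unity of prime
power order.
\end{abstract}

\maketitle

\section{Introduction}

The smallest point of infinite order on an elliptic curve of positive rank is
expected to be very large for most curves, but little has been proved in this
direction. For an elliptic curve $E/\bQ$, write $h$ for the absolute logarithmic
height and
$$
\hh(P)=\frac{1}{2}\lim_{n\to\infty}4^{-n}h\left(x(2^{n}P)\right)
$$
for the {\it canonical height}. We say that a property holds for {\it almost all}
integers $a$ if it fails for only $o(X)$ of those with $|a|\leq X$.

\subsection{Quartic Twists}

Lang \cite[page 92]{Lang} conjectured that the height of a nontorsion point is at
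least a constant times the logarithm of the minimal discriminant. In a family of
twists this is a theorem of Silverman \cite{Silv}. For the curves
$$
E_{a}: y^{2}=x^{3}+ax
$$
with $a$ fourth-power-free, Voutier and Yabuta \cite{VY} found the sharp bound
$$
\hh(P)>\frac{1}{16}\log|a|-\frac{1}{8}\log 2.
$$

Much more should be true of a typical twist. Le Boudec \cite{LB1} conjectured that,
for almost all squarefree $d$, the nontorsion points on the quadratic twist by $d$
of a fixed curve have $\hh(P)>d^{1/2-\epsilon}$. He proved
$$
\hh(P)>\left(\frac{1}{4}-\epsilon\right)\log d
$$
for almost all $d$, and replaced $1/4$ by $5/8$ for the congruent number curves.
He treated the family of all elliptic curves in \cite{LB2}. Zhao \cite{Zhao}
considered the Mordell curves, and Laga and Thorne \cite{LT} the Jacobians of odd
hyperelliptic curves. Each of these lower bounds is a fixed multiple of the
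logarithm of the parameter. This leaves the following question, which as far as we
know has remained open.

\begin{question}
\label{qn}
In a family of twists, does Lang's inequality hold with an arbitrarily large
constant for almost all members?
\end{question}

The corresponding question for Pell's equation goes back to Hooley \cite{Hooley},
who showed that the fundamental solution almost always exceeds $D^{3/2-\epsilon}$.
Diao \cite{Diao} has recently proved that it almost always exceeds any fixed power
of $D$.

Here we answer Question~\ref{qn} for the curves $E_{a}$.

\begin{theorem}
\label{thm:quartic}
Let $C>0$. For almost all integers $a$, every nontorsion point $P\in E_{a}(\bQ)$
satisfies
$$
\hh(P)>C\log|a|.
$$
\end{theorem}

In other words, these equations almost never have nontrivial solutions of
polynomial size.

\begin{corollary}
\label{cor}
Let $C>0$. For almost all integers $a$, every rational solution of
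$y^{2}=x^{3}+ax$ with $y\neq0$ has $h(x)>C\log|a|$.
\end{corollary}

\subsection{Twists of Prime Power Order}

Theorem~\ref{thm:quartic} is the case $q=4$ of a result on abelian varieties. Let
$q>1$ be a power of a prime $\ell$, and let $K$ be a number field containing a
primitive $q$-th root of unity $\zeta$. Let $A/K$ be an abelian variety with a ring
homomorphism $\bZ[\zeta]\to\operatorname{End}_{K}(A)$, and let $\hh$ be the
canonical height attached to a symmetric ample line bundle $L$ on $A$. Write
$G_{F}$ for the absolute Galois group of a field $F$.

A non-zero integer $a$ defines a character
$\chi_{a}(\sigma)=\sigma(a^{1/q})/a^{1/q}$ of $G_{K}$, and hence a twist $A_{a}$ of
$A$. For a finite extension $F/K$ we make the identification
$$
A_{a}(F)=\left\{P\in A(\Kb):\sigma P=\chi_{a}(\sigma)P\mbox{ for all }\sigma\in G_{F}\right\}.
$$

\begin{theorem}
\label{thm:main}
Let $C>0$. For almost all integers $a$, every nontorsion point $P\in A_{a}(K)$
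satisfies
$$
\hh(P)>C\log|a|.
$$
\end{theorem}

\begin{remark}
This answers Question~\ref{qn} for twists of every prime power order. It applies,
for instance, to the Jacobians of the curves $ay^{\ell}=f(x)$ for every prime $\ell$.
It does not give a lower bound of the conjectured size. Section~\ref{sect:limits}
describes what remains open.
\end{remark}

The proof is by contradiction. If a positive proportion of the twists have a small
point, then we find many grids of such twists on which the alternating sums of these
points are highly divisible by $1-\zeta$ (Section~\ref{sect:div}). The use of grids
of twists, and of relations along their faces, comes from Smith's work on Selmer
groups \cite{Smith} (see also \cite{KS}).

We then sum the local heights attached to an auxiliary divisor on a large power of
$A$, which forces algebraic relations between the points (Sections~\ref{sect:local}
and \ref{sect:sym}). Finally we show that the varieties defined by these relations
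have too few rational points (Sections~\ref{sect:deg} and \ref{sect:count}). In this
step we follow Ellenberg, Lawrence and Venkatesh \cite{ELV} in applying the
determinant method repeatedly, with a lower bound for the degree that holds for
every subvariety. Their degree bound comes from \'etale covers. Ours
(Lemma~\ref{lem:deg}) comes from the independence of the twisting characters.

\section{Notation}
\label{sect:not}

Put $\lambda=1-\zeta$. Since $\lambda$ divides $\ell$ and $\ell$ divides a power of
$\lambda$, it is an isogeny of degree at least $2$ when $A\neq0$. Its kernel
$A[\lambda]$ is killed by $\ell$ and fixed pointwise by $\zeta$.

We make some reductions. Enlarging $K$ only enlarges $A_{a}(K)$. By Poincar\'e's
reducibility theorem, over a finite extension there is a $\zeta$-equivariant isogeny
from $A$ to a product of abelian varieties that are geometrically simple for the
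action of $\bZ[\zeta]$. A nontorsion point of $A_{a}(K)$ gives a nontorsion point on
the twist of one factor, and its height increases by at most a constant factor. So
we assume that
\begin{equation}
\label{eq:simple}
\mbox{the only $\zeta$-stable abelian subvarieties of $A_{\Kb}$ are $0$ and $A$,}
\end{equation}
and put $g=\dim A\geq1$.

We also assume that $L$ and the points of $A[\lambda]$ are defined over $K$, and
that $-1$ is a $q$-th power in $K$. Thus we need only consider $a>0$. Any two choices
of $L$ give comparable heights, so we take $L$ to be $\zeta$-invariant. Then
$\hh(\zeta P)=\hh(P)$. All implied constants may depend on $K$, $q$, $A$ and $L$.

A rational prime $p$ is {\it good} if $p\neq\ell$, $p$ is unramified in $K$, and $A$
has good reduction above $p$. For a set $\Pi$ of good primes, let $A^{(\Pi)}$ be the
set of $P\in A(\Kb)$ that reduce to $0$ at every place of $\Kb$ above $\Pi$. We write
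$A^{(p)}$ when $\Pi=\{p\}$. This is a $G_{K}$-stable $\bZ[\zeta]$-module. Reduction
is injective on $\ell$-power torsion, so
\begin{equation}
\label{eq:inj}
\mbox{multiplication by $\lambda$ is injective on $A^{(p)}$.}
\end{equation}

Let $K'$ be the extension of $K$ generated by the $q$-th roots of all positive
integers. Every $A_{a}(K)$ lies in $A(K')$. The ramification index in $K'$ of a good
prime divides $q$, since its inertia groups are tame and of exponent dividing $q$.

A {\it grid} of dimension $m$ and side $M$ is a product
$\cG=\bp_{1}\times\cdots\times\bp_{m}$ of ordered sets with $M$ elements. Its
elements are {\it vertices}. A {\it $j$-face} is a subproduct in which $j$ factors
have two elements and the rest have one. We use the orderings to identify it with
$\{0,1\}^{j}$, and write $|x|$ for the number of ones in $x\in\{0,1\}^{j}$.

An {\it array} on $\cG$ is a family $P=(P_{x})_{x\in\cG}$ of points of $A$. For a
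$j$-face $\cF$, put
$$
\partial_{\cF}P=\sum_{x\in\cF}(-1)^{j-|x|}P_{x}.
$$
We call $P$ {\it $\Pi$-divisible} if $\partial_{\cF}P\in\lambda^{j}A^{(\Pi)}$ for
every $j\geq0$ and every $j$-face $\cF$. When $\Pi=\{r\}$ we say {\it $r$-divisible}.

Lastly, fix a projective embedding of $A$. A constructible subset of a product of
projective spaces over $\Kb$ has {\it complexity} at most $D$ if it is a Boolean
combination of at most $D$ hypersurfaces of degree at most $D$. No condition is placed
on the heights of their equations. We use the standard facts that, in bounded ambient
dimension, bounded complexity is preserved on taking closures, irreducible components
(of which there are boundedly many), and images, preimages and fibre-dimension loci
of maps of bounded degree. An intersection of any number of closed sets of bounded
complexity also has bounded complexity, as it is defined by equations of bounded degree.

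\section{Division by $\lambda$}
\label{sect:div}

Let $\omega(c)$ be the number of distinct prime factors of $c$.

\begin{lemma}
\label{lem:div}
{\rm (a)} If $p$ is good and $p\,\|\,a$, then $\lambda A_{a}(K)\subseteq A^{(p)}$.

\noindent
{\rm (b)} Let $F$ be obtained from $K$ by adjoining the $q$-th roots of $t$ primes,
let $c$ be a positive integer and let $\Pi$ be a finite set of good primes. Consider
the pairs $(p,R)$ with $p$ good and
$$
R\in A_{cp}(F)\cap A^{(\Pi\cup\{p\})}.
$$
They can be partitioned into at most $\exp\left(O_{t}(1+\omega(c)+\#\Pi)\right)$
classes so that $R-R'\in\lambda A^{(\Pi)}$ whenever $(p,R)$ and $(p',R')$ are in the
same class.
\end{lemma}

\begin{proof}
(a) Let $P\in A_{a}(K)$ and let $w$ be a place of $\Kb$ above $p$. The extension
$K(a^{1/q})/K$ is totally ramified of degree $q$ at $w$. So the inertia group of $w$
contains an element $\sigma$ with $\chi_{a}(\sigma)=\zeta$. Then $\zeta P=\sigma P$
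has the same reduction as $P$.

(b) Given $(p,R)$, write $\chi=\chi_{cp}$ and choose $Q$ with $\lambda Q=R$. For
$\sigma\in G_{F}$, put
$$
\kappa(\sigma)=\sigma Q-\chi(\sigma)Q\in A[\lambda].
$$
Both $G_{F}$ and $\zeta$ act trivially on $A[\lambda]$, so $\kappa$ is a homomorphism
and is independent of the choice of $Q$. For each place $w$ of $\Kb$ above
$\Pi\cup\{p\}$, there is a unique $\rho(w)\in A[\lambda]$ with the same reduction as
$Q$ at $w$.

We put two pairs in the same class if their functions $\rho$ agree at all places
above $\Pi$. In that case $Q-Q'\in A^{(\Pi)}$, so $R-R'\in\lambda A^{(\Pi)}$. It
remains to count the classes.

Reducing the identity $\sigma Q=\chi(\sigma)Q+\kappa(\sigma)$ at $\sigma w$ gives
$$
\rho(w)=\rho(\sigma w)+\kappa(\sigma).
$$
So the class is determined by $\kappa$ together with the value of $\rho$ at one place
in each $G_{F}$-orbit above $\Pi$. There are at most $[F:\bQ]\,\#\Pi$ such orbits.

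Let $S$ consist of the primes that are not good, those that divide $c$, and the $t$
primes that define $F$. We claim that $\kappa$ is unramified at every finite place $w$
not above $S$. Let $\sigma\in G_{F}$ lie in the inertia group of $w$. If $w\nmid p$,
then $\chi(\sigma)=1$ and $\sigma Q-Q$ reduces to $0$. If $w\mid p$, we may replace $Q$
by $Q-\rho(w)$, and then both $\sigma Q$ and $\chi(\sigma)Q$ reduce to $0$. In either
case $\kappa(\sigma)=0$.

Hence $\kappa$ factors through $\operatorname{Gal}(K_{S}/F)$, where $K_{S}\supseteq F$
is the maximal pro-$\ell$ extension of $K$ unramified outside $S$ and infinity. By
Kummer theory and the Burnside basis theorem, $\operatorname{Gal}(K_{S}/K)$ has
$O(\#S)$ topological generators. Its subgroup $\operatorname{Gal}(K_{S}/F)$ has index
at most $q^{t}$, so has $O(q^{t}\#S)$ generators. There are therefore at most
$\exp(O_{t}(1+\omega(c)))$ possibilities for $\kappa$, and part~(b) follows.
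\end{proof}

If $x$ is a vertex of a grid of primes, we write $c_{x}$ for the product of its
coordinates.

\begin{lemma}
\label{lem:grid}
For every $\delta>0$ there is an $\eta>0$ with the following property. Let $m$ and $M$
be positive integers and let $X$ be large in terms of $\delta$, $m$ and $M$. Let $\cD$
be a set of at least $\delta X$ integers in $[1,X]$, and let $P(a)\in\lambda A_{a}(K)$
be given for each $a\in\cD$.

Then there are a good prime $r\geq X^{\eta}$, a grid $\cG$ of dimension $m$ and side
$M$ whose factors are disjoint sets of good primes, and a set $\cB$ of at least
$X^{1/5}$ positive integers, such that

\noindent
{\rm (a)} $rbc_{x}\in\cD$ for all $b\in\cB$ and $x\in\cG$;

\noindent
{\rm (b)} the array $\left(P(rbc_{x})\right)_{x\in\cG}$ is $r$-divisible for each
$b\in\cB$;

\noindent
{\rm (c)} the characters $\chi_{b}$ with $b\in\cB$ are distinct.
\end{lemma}

\begin{proof}
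By the upper bound sieve, $O(\eta X)$ integers up to $X$ have no prime factor in
$[X^{\eta},X^{1/2}]$. Choose $\eta$ so that this number is at most $\delta X/2$. From
here on, implied constants may depend on $\delta$, $m$ and $M$.

Put $y_{i}=\exp\left((\log X)^{i/(m+2)}\right)$. All but $o(X)$ integers $a\leq X$ have
a prime factor in $(y_{i},y_{i+1}]$ for each $1\leq i\leq m$, are not divisible by the
square of a prime larger than $y_{1}$, and satisfy $\omega(a)\leq2\log\log X$. So at
least $\delta X/3$ elements of $\cD$ have these properties and can be written as
$$
a=rbp_{1}\cdots p_{m},\qquad X^{\eta}\leq r\leq X^{1/2},\qquad y_{i}<p_{i}\leq y_{i+1},
$$
where $r$ and the $p_{i}$ are good primes that divide $a$ exactly once.

Since $\sum1/r\leq\log X$, we can fix $r$ and powers of two $N_{1},\ldots,N_{m}$ so that
at least $(X/r)(\log X)^{-O(1)}$ of these $a$ have this value of $r$ and have
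$N_{i}\leq p_{i}<2N_{i}$ for all $i$. Let $\cT_{0}$ be the set of the corresponding
tuples $(b,p_{1},\ldots,p_{m})$. They satisfy
$$
b\leq B:=\frac{X}{rN_{1}\cdots N_{m}},\qquad\mbox{and}\qquad B\geq X^{1/2-o(1)}.
$$

For $0\leq i\leq m$, let $\cT_{i}$ be the set of tuples
$(b,\bp_{1},\ldots,\bp_{i},p_{i+1},\ldots,p_{m})$, with each $\bp_{j}$ a set of $M$
primes, that have two properties. First, every choice of one element from each
$\bp_{j}$ gives a member of $\cT_{0}$. Second, the resulting array of points $P(a)$ on
$\bp_{1}\times\cdots\times\bp_{i}$ is $\{r,p_{i+1},\ldots,p_{m}\}$-divisible. By
Lemma~\ref{lem:div}(a), this agrees with our definition of $\cT_{0}$. We prove by
induction that
\begin{equation}
\label{eq:Ti}
\#\cT_{i}\geq B\left(N_{1}\cdots N_{i}\right)^{M}N_{i+1}\cdots N_{m}\,(\log X)^{-O(1)}.
\end{equation}
This holds for $i=0$. Suppose that it holds for some $i<m$.

Fix all the entries of a tuple in $\cT_{i}$ except for $p=p_{i+1}$. Let $F$ be generated
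over $K$ by the $q$-th roots of the primes in $\bp_{1}\cup\cdots\cup\bp_{i}$, and put
$$
c=rbp_{i+2}\cdots p_{m},\qquad\Pi=\{r,p_{i+2},\ldots,p_{m}\}.
$$
The points of the array lie in $A_{cp}(F)$. Their alternating sum over a $j$-face $\cF$
is $\lambda^{j}R_{\cF}$ for some $R_{\cF}\in A^{(\Pi\cup\{p\})}$. For $\sigma\in G_{F}$,
the point $\sigma R_{\cF}-\chi_{cp}(\sigma)R_{\cF}$ lies in $A^{(r)}$ and is killed by
$\lambda^{j}$. So $R_{\cF}\in A_{cp}(F)$ by \eqref{eq:inj}.

We now apply Lemma~\ref{lem:div}(b) to each of the boundedly many faces. This partitions
the values of $p$ into $(\log X)^{O(1)}$ classes. If $p$ and $p'$ are in the same class,
then the alternating sum over $\cF\times\{p,p'\}$ lies in $\lambda^{j+1}A^{(\Pi)}$. So
any $M$ members of a class form a set $\bp_{i+1}$ that gives an element of $\cT_{i+1}$.

Letting the fixed entries vary, we have partitioned $\cT_{i}$ into at most
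$$
B\left(N_{1}\cdots N_{i}\right)^{M}N_{i+2}\cdots N_{m}\,(\log X)^{O(1)}
$$
classes. Their average size is at least $N_{i+1}(\log X)^{-O(1)}$, which tends to
infinity because $N_{i+1}\geq y_{1}/2$. Counting $M$-element subsets of the classes by
convexity gives \eqref{eq:Ti} for $i+1$.

By \eqref{eq:Ti} with $i=m$, some grid $\cG$ occurs in $\cT_{m}$ with at least
$B(\log X)^{-O(1)}$ values of $b$. The map
$\bQ^{\times}/\bQ^{\times q}\to K^{\times}/K^{\times q}$ has finite kernel, so only
$O(B^{1/2})$ integers $b\leq B$ give any one character $\chi_{b}$. Keeping one value of
$b$ for each character leaves at least $X^{1/4-o(1)}$ values.
\end{proof}

\section{Local Height Estimates}
\label{sect:local}

In this section $k$ is a positive integer, $n=2^{k}$, and arrays on $\{0,1\}^{k}$ are
regarded as points of $A^{n}$. We call a closed set $Y\subseteq A^{n}$ {\it dependent}
if, on every irreducible subvariety of $Y$, some coordinate $P_{x}$ of the generic point
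is algebraic over the field generated by the other coordinates.

\begin{lemma}
\label{lem:local}
Let $r$ be a prime that is large in terms of $k$.

\noindent
{\rm (a)} There is a closed set $Z\subsetneq A^{n}$, independent of $r$, such that every
$r$-divisible array $P\in A(K')^{n}$ outside $Z$ satisfies
$$
\max_{x}\hh(P_{x})\geq\frac{2^{k/(2g)}}{4q}\log r.
$$

\noindent
{\rm (b)} The $r$-divisible arrays $P\in A(K')^{n}$ with
\begin{equation}
\label{eq:small}
\max_{x}\hh(P_{x})<\frac{2^{k/(2g)}}{4g^{2}q^{3}}\log r
\end{equation}
lie in a dependent closed set of complexity $O_{k}(1)$.
\end{lemma}

\begin{remark}
It is not enough to bound the height of a single divided sum from below. For the curves
$E_{a}$, points on different twists are orthogonal and $\lambda=1-i$ doubles heights. So
the alternating sum of $2^{k}$ such points, divided by $\lambda^{k}$, has height equal to
the mean of their heights, and nothing is gained. The factor $2^{k/(2g)}$ comes from
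using all the divided sums at once. The cost is the exceptional set $Z$, which occupies
the next three sections.
\end{remark}

\begin{proof}
(a) Order $\{0,1\}^{k}$ coordinatewise and define $\varphi:A^{n}\to A^{n}$ by
$$
\varphi(R)_{x}=\sum_{y\leq x}\lambda^{|y|}R_{y}.
$$
This map is triangular and $\sum_{y}|y|=kn/2$, so it is an isogeny of degree at least
$2^{kn/2}$. Let $L_{n}$ be the tensor product of the pull-backs of $L$ from the $n$
factors. By the Riemann--Roch theorem,
$$
\dim H^{0}\left(A^{n},\varphi^{*}L_{n}^{\otimes t}\right)\geq2^{kn/2}t^{gn}.
$$

Choose a rational number $\mu$ with $2^{k/(2g)}n/4<\mu<2^{k/(2g)}n/e$. When $t\mu$ is an
integer, vanishing to order $t\mu$ at the origin imposes at most
$$
\binom{t\mu+gn-1}{gn}\leq(1+o(1))\left(\frac{et\mu}{gn}\right)^{gn}
$$
linear conditions, as $t\to\infty$. So for a suitable $t$, depending on $k$, there is a
non-zero section over $K$ that vanishes to this order. Let $\Theta$ be its divisor and let
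$Z$ be the image under $\varphi$ of the support of $\Theta$.

Let $P\in A(K')^{n}$ be $r$-divisible and not in $Z$. Its alternating sum over the face
$\{x:x\leq y\}$ is $\lambda^{|y|}R_{y}$ with $R_{y}\in A^{(r)}$. By \eqref{eq:inj},
$R_{y}$ is unique, so it lies in $A(K')$. M\"obius inversion gives $P=\varphi(R)$. In
particular, $R$ is not in the support of $\Theta$.

Choose a number field inside $K'$ that contains $K$ and over which $R$ is defined.
Decomposing the height attached to $\Theta$ into local heights (see \cite[Chapter 2]{BG}),
we have
\begin{equation}
\label{eq:decomp}
t\sum_{x}\hh(P_{x})=\sum_{v}n_{v}\Lambda_{v}(R)+O_{k}(1).
\end{equation}
Here $|\cdot|_{v}$ extends a standard absolute value of $\bQ$, and the weights $n_{v}$
above each place of $\bQ$ sum to $1$. Above a finite set of places of $\bQ$, depending on
$k$, the functions $\Lambda_{v}$ are bounded below. At all other places
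$$
\Lambda_{v}(R)=-\log|f(R)|_{v}\geq0,
$$
where $f$ is a local equation for the closure of $\Theta$ in the abelian scheme extending
$A^{n}$. After enlarging the finite set, the local equations along the zero section lie in
the $t\mu$-th power of the ideal of that section.

For $v\mid r$, the point $R$ reduces to $0$ and the ramification index of $v$ divides $q$.
Hence $\Lambda_{v}(R)\geq(t\mu/q)\log r$. By \eqref{eq:decomp},
$$
\sum_{x}\hh(P_{x})\geq\frac{\mu}{q}\log r-O_{k}(1),
$$
and part~(a) follows for large $r$.

(b) Let $\Sigma$ be the set of these arrays. Put $N=gq$ and
$$
\Psi(z_{1},\ldots,z_{N})=\sum_{j=1}^{N}\zeta^{j}z_{j}\qquad(z_{j}\in A^{n}).
$$
The $r$-divisible arrays form a $\bZ[\zeta]$-module, and $\hh^{1/2}$ satisfies the triangle
inequality. So $\Psi(\Sigma^{N})\subseteq Z$ by part~(a). Define successively
$$
Y_{j}=\left\{z\in A^{n}:\Psi\left(Y_{1}\times\cdots\times Y_{j-1}\times\{z\}\times\Sigma^{N-j}\right)\subseteq Z\right\}.
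$$
By induction, $Y_{j}\supseteq\Sigma$. Each $Y_{j}$ is an intersection of translates of
$\zeta^{-j}Z$, so it is closed and has complexity $O_{k}(1)$. Thus
$Y=Y_{1}\cap\cdots\cap Y_{N}$ contains $\Sigma$, has complexity $O_{k}(1)$, and satisfies
$\Psi(Y^{N})\subseteq Z$.

Suppose that $Y$ contains an irreducible variety $W$ on which no coordinate is algebraic
over the others. Fix $x$. The projection of $W$ that forgets $P_{x}$ has fibres of positive
dimension. On a smooth dense open set $U\subseteq W$ it has constant rank. The tangent
space to the fibre at $z\in U$ is then a subspace $T_{x}(z)$ of the $x$-th copy of $\Lie A$.

Let $V$ be the span of the $T_{x}(z)$ for $z\in U$. It contains all the tangent spaces of a
component of a fibre. So it contains the Lie algebra of the non-zero abelian subvariety
generated by the differences of points of that component. By \eqref{eq:simple},
$\sum_{j}\zeta^{j}V=\Lie A$.

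Now $V$ is spanned by $g$ of the spaces $T_{x}(z)$, and each power of $\zeta$ occurs $g$
times in $\Psi$. Hence
$$
\sum_{j=1}^{N}\zeta^{j}T_{x}(z_{j})=\Lie A
$$
on a non-empty open subset of $W^{N}$. As $W^{N}$ is irreducible, there is a point where
this holds for every $x$. The differential of $\Psi:W^{N}\to A^{n}$ is surjective there,
contradicting $\Psi(W^{N})\subseteq Z$. So $Y$ is dependent.
\end{proof}

\section{Symmetry of the Relations}
\label{sect:sym}

Lemma~\ref{lem:local}(b) makes one vertex of each $k$-face algebraic over the others. We
need this for every vertex. Call a constructible set $W$ of arrays on $\{0,1\}^{m}$
{\it $k$-determined} if, for every $k$-face $\cF$ and every $x\in\cF$, the projection from
the image of $W$ in $A^{\cF}$ to $A^{\cF\setminus\{x\}}$ has finite fibres.

\begin{lemma}
\label{lem:sym}
For $m\geq k$ there is an integer $M$ with the following property. Let $\cG$ be a grid of
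dimension $m$ and side $M$, and let $Y\subseteq A^{2^{k}}$ be a dependent closed set of
complexity at most $D$. Then the set of arrays on $\cG$ whose restriction to every $k$-face
lies in $Y$ is a union of $O_{m,D}(1)$ constructible sets of complexity $O_{m,D}(1)$, each
of which has $k$-determined projection to some $m$-face of $\cG$.
\end{lemma}

\begin{proof}
The set in question is closed and has bounded complexity. Let $W$ be an irreducible closed
subset of it of bounded complexity. By induction on the dimension, it suffices to find a
dense open subset of $W$ of the required kind.

For $S\subseteq\cG$, let $\operatorname{rk}(S)$ be the dimension of the image of $W$ in
$A^{S}$. Let $\Omega_{x}$ be the subspace of $\Omega^{1}_{\Kb(W)/\Kb}$ spanned over
$\Kb(W)$ by the differentials pulled back from the $x$-th factor. As the characteristic is
zero,
$$
\operatorname{rk}(S)=\dim\sum_{x\in S}\Omega_{x}.
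$$

Colour each $m$-face of $\cG$ by the function that $\operatorname{rk}$ induces on the subsets
of $\{0,1\}^{m}$. The number of colours is bounded in terms of $g$ and $m$. Put
$M_{0}=2\cdot2^{g2^{m}}+2$. By the product Ramsey theorem \cite[Section 5.1]{GRS}, if $M$ is
large in terms of $g$ and $m$, there is a subgrid of side $M_{0}$ whose $m$-faces all have
the same colour, $\rho$.

We claim that $\rho$ is invariant under exchanging $0$ and $1$ in any one coordinate, say the
first. The proof is the exterior algebra argument used for the skew form of Bollob\'as's
inequality (see \cite{Frankl}). Suppose that this exchange takes $S$ to $S'$ and that
$\rho(S)<\rho(S')=d$.

Fix two elements of each of the other factors of the subgrid, and label the first factor by
$1,\ldots,M_{0}$. Put
$$
U_{i}=\sum_{(0,y)\in S}\Omega_{(i,y)},\qquad V_{j}=\sum_{(1,y)\in S}\Omega_{(j,y)}.
$$
Then $U_{i}+V_{j}$ has dimension $\rho(S)$ if $i<j$, and dimension $d$ if $i>j$. Apply a
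general linear map to a space of dimension $d$. For $i\neq j$, the images of $U_{i}$ and
$V_{j}$ span this space exactly when $i>j$.

Let $\alpha_{i}$ and $\beta_{j}$ be the exterior products of bases of the annihilators of
these images. For $i\neq j$, we have $\alpha_{i}\wedge\beta_{j}\neq0$ exactly when $i>j$. It
follows that $\alpha_{2},\alpha_{4},\ldots,\alpha_{M_{0}}$ are linearly independent: in a
relation whose last non-zero term involves $\alpha_{2i}$, the product with $\beta_{2i-1}$
kills every term but that one. So $M_{0}/2\leq2^{d}\leq2^{g2^{m}}$, which is false. This
proves the claim.

Now fix an $m$-face of the subgrid and let $\cF$ be one of its $k$-faces. As $Y$ is dependent,
$\rho(\cF\setminus\{x\})=\rho(\cF)$ for some $x\in\cF$. By the claim, this holds for every
$x\in\cF$. So each projection from the closure of the image of $W$ in $A^{\cF}$ to
$A^{\cF\setminus\{x\}}$ is generically finite. Remove from $W$ the preimages of the loci where
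the fibres of these projections have positive dimension. What remains is the required open set.
\end{proof}

\section{Degree Estimates}
\label{sect:deg}

The group generated by $\zeta$ acts freely on the complement in $A$ of a finite set of torsion
points. By Kummer theory, we can cover this complement by finitely many $\zeta$-stable affine
open sets $U$ over $K$, which we call {\it charts}, such that
$$
K[U]=K[f_{1},\ldots,f_{J},\theta].
$$
Here the $f_{j}$ generate the ring of $\zeta$-invariant functions, and $\theta$ is a unit with
$\theta\circ\zeta=\zeta\theta$ and $\theta^{q}=f_{1}$. We fix these charts once and for all.
When a point $P_{x}$ lies in a chosen chart, we write $f_{x,j}=f_{j}(P_{x})$ and
$\theta_{x}=\theta(P_{x})$.

For $x\in\{0,1\}^{m}$, let $c_{x}$ be positive integers whose characters $\chi_{c_{x}}$ are
distinct, and let $\gamma_{x}$ be a $q$-th root of $c_{x}/c_{0}$.

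\begin{lemma}
\label{lem:deg}
Let $\bL/K$ be a finitely generated extension of transcendence degree $s\geq1$ in which $K$ is
algebraically closed. For $x\in\{0,1\}^{m}$, let $P_{x}$ be an $\overline{\bL}$-point of a
chart. Suppose that $\bL$ is generated by the elements $f_{x,j}$ and
$\theta_{x}/(\gamma_{x}\theta_{0})$.

\noindent
{\rm (a)} Let $K\subseteq\bL'\subset\bL''$ be subfields of $\bL$, both algebraically closed in
$\bL$, with $\bL''/\bL'$ of transcendence degree one. Suppose that $t\geq1$ of the $P_{x}$ are
algebraic over $\bL''$ but not over $\bL'$. Then some $f=f_{x,j}$ lies in $\bL''\setminus\bL'$
and satisfies
$$
[\bL'':\bL'(f)]\gg t^{1/3},
$$
where the implied constant depends only on $g$ and $q$.

\noindent
{\rm (b)} Let $m=u^{(k+1)^{k}}$, where the integer $u$ is large in terms of $g$, $q$ and $k$.
Suppose that, for every $k$-face $\cF$ and every $x\in\cF$, the point $P_{x}$ is algebraic over
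$K(P_{y}:y\in\cF\setminus\{x\})$. Then $s\leq gm^{k}$, and there is a transcendence basis
$\xi_{1},\ldots,\xi_{s}$ among the $f_{x,j}$ with
$$
[\bL:K(\xi_{1},\ldots,\xi_{s})]\geq2^{su/(4gk)}.
$$
\end{lemma}

\begin{proof}
(a) Let $\cO$ be the set of these $t$ vertices. Since the $f_{x,j}$ lie in $\bL$, each
$\sigma\in G_{\bL}$ satisfies $\sigma P_{x}=\psi_{x}(\sigma)P_{x}$, where
$$
\psi_{x}(\sigma)=\frac{\sigma\theta_{x}}{\theta_{x}}
=\psi_{0}(\sigma)\frac{\chi_{c_{x}}(\sigma)}{\chi_{c_{0}}(\sigma)}.
$$
The map $G_{\bL}\to G_{K}$ is onto, so the characters $\psi_{x}$ are distinct. The quotient
$A(\overline{\bL})/A(\overline{\bL'})$ is a vector space over $\bQ(\zeta)$ on which $G_{\bL}$
acts linearly. The classes of the $P_{x}$ with $x\in\cO$ are non-zero eigenvectors for distinct
characters. So they are linearly independent.

For $x\in\cO$, all the $f_{x,j}$ lie in $\bL''$, and at least one is not in $\bL'$. Let $d$ be
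the largest of the degrees $[\bL'':\bL'(f_{x,j})]$ with $x\in\cO$ and $f_{x,j}\notin\bL'$. The
extension $\bL''/\bL'$ is regular, so these degrees do not change when we extend the field of
constants to $\overline{\bL'}$.

Fix $y\in\cO$. For $x\in\cO$, the element $\gamma_{y}\theta_{x}/(\gamma_{x}\theta_{y})$ of $\bL$
is algebraic over $\bL''$, and so lies in $\bL''$. Therefore
$$
\bM:=\overline{\bL'}(P_{x}:x\in\cO)\subseteq\overline{\bL'}\bL''(\theta_{y}),
$$
and the field on the right has degree at most $q$ over $\overline{\bL'}\bL''$. So $\bM$ is the
function field of a smooth projective curve $\Gamma$ over $\overline{\bL'}$. It is generated by
the $f_{x,j}$ and $\theta_{x}$ with $x\in\cO$, and each of these has degree at most $qd$ on
$\Gamma$.

Start with a non-constant one of these functions and adjoin the others one at a time. Each
proper enlargement at least halves the index in $\bM$, so at most $1+\log_{2}(qd)$ of them
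generate $\bM$. Hence $\Gamma$ is birational to a projective curve of degree at most
$qd(1+\log_{2}(qd))$, and its genus is at most the square of this number.

The $P_{x}$ with $x\in\cO$ are morphisms $\Gamma\to A$ that are independent modulo constants. So
$$
t\leq\operatorname{rank}\Hom(\operatorname{Jac}\Gamma,A)
\leq4g\,(qd)^{2}\left(1+\log_{2}(qd)\right)^{2}\ll d^{3},
$$
which proves part~(a).

(b) We begin with a combinatorial fact, proved in the same way as the bound for the minimum
distance of a Reed--Muller code. If $\cO\subseteq\{0,1\}^{n}$ is non-empty and no $k$-face meets
$\cO$ in exactly one vertex, then
\begin{equation}
\label{eq:RM}
\#\cO\geq2^{n-k}.
\end{equation}
The hypothesis cannot hold for $k=0$, and the bound is trivial for $n\leq k$. Otherwise, split the
cube into two halves and use induction on $n$. If $\cO$ meets both halves, then
$\#\cO\geq2\cdot2^{n-1-k}$. If $\cO$ lies in one half, then no $(k-1)$-face of that half meets it
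in exactly one vertex, and so $\#\cO\geq2^{(n-1)-(k-1)}$.

Now order the vertices of $\{0,1\}^{m}$ by the value of $\sum_{i}x_{i}2^{i}$, and adjoin the
$f_{x,j}$ to $K$ one at a time in this order. The transcendence degree increases $s$ times. Let
$\bL_{i}$ be the algebraic closure in $\bL$ of the field obtained at the $i$-th increase, so that
$$
K=\bL_{0}\subset\bL_{1}\subset\cdots\subset\bL_{s}=\bL.
$$
For any choice of $\xi_{i}\in\bL_{i}\setminus\bL_{i-1}$, we have
\begin{equation}
\label{eq:tower}
[\bL:K(\xi_{1},\ldots,\xi_{s})]=\prod_{i=1}^{s}[\bL_{i}:\bL_{i-1}(\xi_{i})].
\end{equation}

Let $S$ be the set of vertices at which an increase occurs. Then $s\leq g\,\#S$. A vertex with at
least $k$ ones is the last vertex of some $k$-face, so it is not in $S$. For $n\geq2$, at most
$n^{k}$ elements of $\{0,1\}^{n}$ have fewer than $k$ ones. In particular, $s\leq gm^{k}$.

By an {\it $n$-block} we mean a subcube obtained by fixing $x_{n+1},\ldots,x_{m}$. Its vertices are
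consecutive in our order. Suppose that an $n$-block meets $S$, and let the $i$-th increase be the
last one that occurs in it. Every $P_{x}$ in the block is algebraic over $\bL_{i}$.

Let $\cO$ be the set of vertices of the block for which $P_{x}$ is not algebraic over $\bL_{i-1}$.
It is non-empty, and by hypothesis no $k$-face of the block meets it in exactly one vertex. By
\eqref{eq:RM} and part~(a), for $n\geq u$ we can choose $\xi_{i}$ among the $f_{x,j}$ so that
\begin{equation}
\label{eq:block}
[\bL_{i}:\bL_{i-1}(\xi_{i})]\geq2^{n/4}.
\end{equation}
Different $n$-blocks give different values of $i$.

It remains to choose $n$. Put $n_{j}=u^{(k+1)^{j}}$ for $0\leq j\leq k$, so that $n_{k}=m$. Each
$x\in S$ has fewer than $k$ ones, so its coordinates vanish throughout at least one of the $k$
ranges $(n_{j},n_{j+1}]$. Fix a $j$ for which this holds for at least $\#S/k$ vertices of $S$. An
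$n_{j+1}$-block contains at most $n_{j}^{k}$ of them. So at least $s/(gkn_{j}^{k})$ of the
$n_{j+1}$-blocks meet $S$.

Use \eqref{eq:block} for these blocks. For every other $i$, let $\xi_{i}$ be the element that causes
the $i$-th increase. By \eqref{eq:tower},
$$
\log_{2}[\bL:K(\xi_{1},\ldots,\xi_{s})]\geq\frac{s}{gkn_{j}^{k}}\cdot\frac{n_{j+1}}{4}
=\frac{sn_{j}}{4gk}\geq\frac{su}{4gk},
$$
as required.
\end{proof}

\section{Counting Estimates}
\label{sect:count}

We use the following consequence of Broberg's extension \cite[Theorem 1]{Broberg} of the determinant
method of Heath-Brown \cite{HB} (see also \cite[Section 2]{ELV}). Here $H_{K}$ is the multiplicative
height relative to $K$.

\begin{lemma}[Broberg]
\label{lem:broberg}
Let $V\subseteq\bP^{N}$ be a geometrically irreducible closed subvariety over $K$, of dimension
$s\geq1$ and degree $d$, and let $H\geq1$. The points of $V(K)$ with $H_{K}\leq H$ lie on
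$O\left(H^{(s+2)/d^{1/s}}\right)$ hypersurfaces of degree $O(1)$, none of which contains $V$. The
implied constants depend only on $K$, $N$ and $d$.
\end{lemma}

\begin{lemma}
\label{lem:count}
For every $k\geq1$ and $C>0$ there is an $m\geq k$ with the following property. Let $X\geq2$. For
$x\in\{0,1\}^{m}$, let $c_{x}\in[1,X]$ be integers with distinct characters $\chi_{c_{x}}$. Let $W$
be a $k$-determined set of arrays on $\{0,1\}^{m}$, of complexity at most $D$.

Then there are $O_{k,C,D}\left(X^{1/6}\right)$ arrays $P\in W$ such that every $P_{x}$ is nontorsion,
$\hh(P_{x})\leq C\log X$, and $P_{x}\in A_{cc_{x}}(K)$ for some positive integer $c$, which may depend
on $P$ but not on $x$.
\end{lemma}

\begin{proof}
Take $m=u^{(k+1)^{k}}$, with $u$ to be chosen. There are boundedly many ways to assign a chart to each
vertex, so we fix one assignment and intersect $W$ with the product of the charts.

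Let $\Phi$ be the map from this product to affine space whose coordinates are the $f_{x,j}$ and the
$\theta_{x}/(\gamma_{x}\theta_{0})$. Its fibres have at most $q$ points. If $P$ is one of the arrays
being counted, then $\sigma\theta_{x}=\chi_{cc_{x}}(\sigma)\theta_{x}$ for $\sigma\in G_{K}$, so
$\Phi(P)$ is $K$-rational.

A regular function $f$ on a chart satisfies $h(f(Q))\ll\hh(Q)+1$. So each coordinate of $\Phi(P)$ has
$H_{K}\leq X^{C_{1}}$, where $C_{1}$ depends on $C$ but not on $m$ or $D$. Call these points $\Phi(P)$
{\it marked}.

As $W$ is $k$-determined, the $P_{x}$ with $|x|<k$ determine an array in $W$ up to finitely many choices.
So the closure of $\Phi(W)$ has dimension at most $gm^{k}$. It also has bounded complexity.

Put $\epsilon=1/(6gm^{k})$. Let $V$ be an irreducible closed subvariety over $\Kb$ of the affine space,
of bounded complexity and of dimension $s\geq1$. We show that the marked points on $V$ lie in
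$O(X^{\epsilon})$ proper closed subsets of $V$ of bounded complexity. Applying this at most $gm^{k}$
times proves the lemma.

\noindent
$\bullet$ If $V$ is not defined over $K$, then its marked points lie in $V\cap\sigma V$ for some
$\sigma\in G_{K}$ with $\sigma V\neq V$.

\noindent
$\bullet$ If $V\cap\Phi(W)$ is not dense in $V$, then the marked points of $V$ lie in its closure.

\noindent
$\bullet$ Otherwise, put $\bL=K(V)$. Then $K$ is algebraically closed in $\bL$, and the generic point of
$V$ is the image of a point of $W(\overline{\bL})$. The property of being $k$-determined persists over
$\overline{\bL}$, so Lemma~\ref{lem:deg}(b) applies.

Put $\nu=\lfloor u/(4gk)\rfloor$. We obtain coordinates $\xi_{1},\ldots,\xi_{s}$ with
$[\bL:K(\xi_{1},\ldots,\xi_{s})]\geq2^{s\nu}$. Adjoining at most $s\nu$ further coordinates, each of
which at least doubles the degree, gives a field of degree at least $2^{s\nu}$ over
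$K(\xi_{1},\ldots,\xi_{s})$.

Project $V$ to these $N\leq s(\nu+1)$ coordinates, and let $V'$ be the closure of the image in $\bP^{N}$.
It is geometrically irreducible and has dimension $s$. Its degree is bounded above, and is at least
$2^{s\nu}$, because $V'$ has a linear projection of at least this degree. The images of the marked points
have $H_{K}\leq X^{C_{1}N}$. By Lemma~\ref{lem:broberg}, they lie on $O(X^{\beta})$ hypersurfaces of
bounded degree that do not contain $V'$, where
$$
\beta=C_{1}s(s+2)(\nu+1)2^{-\nu}.
$$
Both $s\leq gm^{k}$ and $1/\epsilon$ are bounded by polynomials in $u$, while $2^{\nu}$ grows
exponentially. So $\beta\leq\epsilon$ once $u$ is large in terms of $k$ and $C$. Pulling these
hypersurfaces back to $V$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We keep the reductions of Section~\ref{sect:not} and suppose that the theorem fails. Then there are
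$C,\delta>0$ such that, for arbitrarily large $X$, there is a set $\cD$ of at least $\delta X$ integers
$a\in[1,X]$ for which $A_{a}(K)$ has a nontorsion point of height at most $C\log X$. Multiplying these
points by $\lambda$ gives nontorsion points $P(a)\in\lambda A_{a}(K)$ with
$$
\hh(P(a))\leq4C\log X.
$$

We choose the parameters in the following order. Let $\eta$ be given by Lemma~\ref{lem:grid}. Choose $k$
so that
\begin{equation}
\label{eq:k}
\frac{2^{k/(2g)}}{4g^{2}q^{3}}\,\eta>4C.
\end{equation}
Let $m$ be given by Lemma~\ref{lem:count} for $k$ and $4C$, and let $M$ be given by Lemma~\ref{lem:sym}.
None of these depends on $X$, and nor do the implied constants below.

For large $X$, Lemma~\ref{lem:grid} provides $r$, $\cG$ and $\cB$. For $b\in\cB$, consider the array
$\left(P(rbc_{x})\right)_{x\in\cG}$. Its restriction to any $k$-face is $r$-divisible and has entries in
$A(K')$. It satisfies \eqref{eq:small}, by \eqref{eq:k} and because $r\geq X^{\eta}$. By
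Lemma~\ref{lem:local}(b), all these restrictions lie in a single dependent closed set of complexity $O(1)$.

By Lemma~\ref{lem:sym} and the pigeonhole principle, there are an $m$-face of $\cG$ and a $k$-determined
set $W$ of complexity $O(1)$ such that, for $\gg X^{1/5}$ values of $b$, the restriction of the array to
this face lies in $W$. A nontorsion point of $A_{a}(K)$ determines $\chi_{a}$. So these restrictions are
distinct, by Lemma~\ref{lem:grid}(c).

The integers $c_{x}$ are distinct squarefree products of good primes. Their characters are therefore
ramified at different sets of good primes, and so are distinct. Lemma~\ref{lem:count}, with $c=rb$, now
shows that there are only $O(X^{1/6})$ such restrictions. For large $X$ this is a contradiction. \qed

\section{Proof of Theorem~\ref{thm:quartic} and Corollary~\ref{cor}}

Take $q=4$, $K=\bQ(i)$ and $A=E_{1}$, with $i$ acting by $(x,y)\mapsto(-x,iy)$. If $\alpha^{4}=a$, then
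$$
(x,y)\mapsto\left(x/\alpha^{2},y/\alpha^{3}\right)
$$
is an isomorphism $E_{a}\to A$. It preserves canonical heights and maps $E_{a}(\bQ)$ into $A_{a}(K)$. So
Theorem~\ref{thm:quartic} follows from Theorem~\ref{thm:main}.

The same isomorphism gives
\begin{equation}
\label{eq:diff}
\hh(P)\leq\frac{1}{2}h(x(P))+\frac{1}{4}\log|a|+O(1)
\end{equation}
for $P\in E_{a}(\bQ)$ (see \cite{VY} for a sharp form). The affine torsion points of $E_{a}(\bQ)$ have
$y=0$ unless $a$ is four times a fourth power, and such $a$ have density zero. So Corollary~\ref{cor}
follows from \eqref{eq:diff} and Theorem~\ref{thm:quartic}. \qed

\section{Limits of the Results}
\label{sect:limits}

\subsection{The Exceptional Set}

For $C\geq1$, the number of exceptions to Theorem~\ref{thm:quartic} with $|a|\leq X$ is at least
$X^{3/4-o(1)}$. To see this, take positive integers $b\leq X^{1/2}$ and $w\leq X^{1/4}$ with $b\neq w^{2}$,
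and put
$$
a=b\left(w^{2}-b\right),\qquad P=(b,bw)\in E_{a}(\bQ).
$$
Then $|a|\leq X$, and $b\mid a$, so each $a$ arises in $X^{o(1)}$ ways. By \eqref{eq:diff},
$\hh(P)\leq(3/4)\log|a|+O(1)$. The point $P$ is torsion for only $O(X^{1/4})$ values of $a$.

\subsection{Rates and Other Orders}

Since $C$ is arbitrary, Theorem~\ref{thm:main} holds with $C$ replaced by some function of $|a|$ that tends
to infinity. We have not made this function explicit. Because of the use of Ramsey's theorem, the present
proof would give only a very slowly growing one.

The assumption that $q$ is a prime power is essential to the method. For other $q$, the element $1-\zeta$ is
a unit, and the isogeny $\varphi$ in Lemma~\ref{lem:local} has degree one. In particular, we do not settle
Question~\ref{qn} for the sextic twists $y^{2}=x^{3}+a$.

\end{document}
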